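\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sign}{sign}
\newcommand\D{{\mathbb D}}
\newcommand\F{{\mathbb F}}
\renewcommand\H{{\mathbb H}}
\newcommand\U{{\mathbb U}}
\newcommand\Funpm{{\F_1^\pm}}
\newcommand\bB{{\mathbf B}}
\newcommand\bC{{\mathbf C}}
\newcommand\bI{{\mathbf I}}
\newcommand\bJ{{\mathbf J}}
\newcommand\bK{{\mathbf K}}
\newcommand\cB{{\mathcal B}}
\newcommand\cG{{\mathcal G}}
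\newcommand\cT{{\mathcal T}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\del}{\backslash}

\title[Foundations without large uniform minors]{A short proof of the structure theorem for foundations of matroids without large uniform minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Lorscheid proved that the foundation of a matroid with no minor of type $U^2_5$ or $U^3_5$ is a tensor product of copies of the pastures $\U$, $\D$, $\H$, $\F_3$ and $\F_2$. Their proof and its recent reworking both depend on Tutte's homotopy theorem. We prove the theorem directly from the definitions, using only textbook matroid theory.

The main step is to construct a function on bases with prescribed cross ratios by gluing two such functions on single-element deletions. For connected matroids of rank and corank at least three, a counting argument and its dual show that the gluing can fail only for the Fano matroid, the non-Fano matroid and their duals. The five factors then come from the sign $-1$ and the four conjugacy classes of subgroups of $S_3$.
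\end{abstract}

\maketitle

\begin{small}\tableofcontents\end{small}

\section*{Introduction}

Whether a matroid can be realized by vectors, and in how many ways, depends on the field that supplies the coordinates. It is natural to look for one algebraic object that answers these questions for all fields at once. The inner Tutte group of Dress and Wenzel \cite{DW} records the multiplicative part of the answer. Baker and Lorscheid added an additive structure and obtained the \emph{foundation} $F_M$ of a matroid $M$. This is a field-like object, called a \emph{pasture}, whose morphisms into a pasture $Q$ classify the $Q$-representations of $M$ up to rescaling.

The main theorem of \cite{BL} determines the shape of $F_M$ when $M$ is \emph{without large uniform minors}, that is, when no minor of $M$ is isomorphic to $U^2_5$ or $U^3_5$. This class includes all binary and all ternary matroids, as well as matroids that have no representation over any field. The purpose of this paper is to give an elementary proof of that theorem.

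\subsection*{The structure theorem}

The following is \cite[Thm.\ B]{BL}, with the occurrence of the factor $\F_2$ made explicit as in \cite[Cor.\ 5.10]{BL}. The pasture $\Funpm$ is the unit for the tensor product. All definitions are recalled in section \ref{sec: background}.

\begin{thmA}[Baker--Lorscheid]\label{thmA}
Let $M$ be a matroid without large uniform minors. Put $F_0=\F_2$ if $M$ has a minor of type $F_7$ or $F_7^\ast$, and $F_0=\Funpm$ otherwise. Then there are $k\geq0$ and $F_1,\dotsc,F_k\in\{\U,\D,\H,\F_3\}$ such that
\[
 F_M \ \simeq \ F_0\otimes F_1\otimes\dotsb\otimes F_k.
\]
\end{thmA}

\subsection*{Transferring representations}

Let $\cT(P)$ be the set of projective triples $(u:v:w)$ of units of a pasture $P$ whose sum is null. The group $S_3$ acts on it by permuting coordinates. Given a $P$-representation of $M$, each ordered $U^2_4$-minor determines an element of $\cT(P)$, its \emph{Pl\"ucker triple}, whose coordinates are the terms of a Pl\"ucker relation. We show that the symmetries of these triples are all that matters.

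\begin{thmA}\label{thmB}
Let $M$ be a matroid without large uniform minors, and let $P$ and $Q$ be pastures. If $M$ has a minor of type $F_7$ or $F_7^\ast$, assume that $-1=1$ in $Q$. Let $\Delta$ be a $P$-representation of $M$, let $X$ be the set of its Pl\"ucker triples, and let $\lambda:X\to\cT(Q)$ be an $S_3$-equivariant map. Then $M$ has a $Q$-representation whose Pl\"ucker triple at each ordered $U^2_4$-minor is the image under $\lambda$ of that of $\Delta$.
\end{thmA}

Theorem \ref{thmA} follows by taking for $\Delta$ the universal representation. Each orbit of $X$ contributes a factor $\U$, $\D$, $\H$ or $\F_3$, according to whether its stabilizers have order $1$, $2$, $3$ or $6$.

\subsection*{Relation to earlier work}

In \cite{BL}, Theorem \ref{thmA} is deduced from a presentation of $F_M$ that holds for all matroids. That presentation comes from a theorem of Gelfand, Rybnikov and Stone \cite{GRS}, which rests on Tutte's homotopy theorem \cite{Tutte}. Baker, Jin and Lorscheid \cite{BJL} have recently given a self-contained account of this route, passing through Tutte's path theorem, the homotopy theorem and an extension of the latter. We use none of these results, and we neither need nor reprove the general presentation.

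The four symmetry types appear in \cite[Prop.\ 5.8]{BL} as quotients of $\U$. The orbits of $S_3$ on $\cT(P)$ are the \emph{hexagons} of \cite{BL-lift}, and Theorem \ref{thmB} is essentially the lift theorem that is derived there \emph{from} Theorem \ref{thmA}. We reverse this deduction.

Our method is modelled on Gerards' proof \cite{Gerards} of Tutte's characterization of regular matroids. We take three ideas from it: deleting two leaves of a spanning tree of a fundamental graph, gluing the solutions for the two single deletions, and examining a shortest path. Pendavingh and van Zwam \cite{PvZ} extended Gerards' technique to partial fields, and Kahn and Seymour \cite{KS} used a related two-element argument for ternary matroids. These proofs work with matrices, whose determinants provide values on all bases. Over a pasture there are no determinants. To our knowledge, two steps below are new. Lemma \ref{lemma: bad square} obtains the missing values from contractions of rank $2$. The equation $n=2r+1$ of Lemma \ref{lemma: path}, played against its dual, then identifies the exceptional matroids without a case analysis.

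\subsection*{Content overview}

Section \ref{sec: background} fixes notation and recalls the definitions. In section \ref{sec: cross ratios}, we show that cross ratios determine a function on bases up to scaling. Section \ref{sec: gluing} contains the gluing argument, which applies to arbitrary matroids. Theorems \ref{thmB} and \ref{thmA} are proved in section \ref{sec: structure}.

\section{Background}\label{sec: background}

\subsection{Notation}

Throughout, $M$ is a matroid of rank $r$ on a set $E$ of $n$ elements, $\cB$ is its set of bases, and $\gen{S}$ is the closure of $S\subset E$. We abbreviate $J\cup\{a,b\}$ to $Jab$. A bold letter such as $\bJ$ denotes an ordering of the set $J$. Our reference for matroids is \cite{Oxley}. We will use the following form of basis exchange in the rank $2$ matroid $M/J$:
\begin{equation}\label{eq: exchange}
 \parbox{0.84\textwidth}{If $Jxy$ and $Jx'y'$ are bases and $x,y,x',y'\notin J$ are distinct, then, after possibly swapping $x'$ and $y'$, so are $Jxy'$ and $Jx'y$.}
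\end{equation}

For $B\in\cB$ and $S\subset E$, let $M_B[S]$ be the minor on $S$ obtained by contracting $B-S$ and deleting all other elements outside $S$. Every minor has this form. \emph{We identify the bases of $M_B[S]$ with the bases of $M$ that coincide with $B$ outside $S$.}

\subsection{Fundamental graphs}

The \emph{fundamental graph} $\cG_B$ is the bipartite graph on $E$ in which $x\in B$ is adjacent to $y\notin B$ if $B-x+y$ is a basis. A vertex outside $B$ and its neighbours form a circuit, and a vertex in $B$ and its neighbours form a cocircuit. The graph $\cG_B$ is also a fundamental graph of $M^\ast$, and its induced subgraph on $S$ is a fundamental graph of $M_B[S]$. The matroid $M$ is connected if and only if $\cG_B$ is connected \cite[section 4.3]{Oxley}.

\begin{lemma}\label{lemma: pivot}
Let $x_1,y,x_2,y',x_3$ be a path in $\cG_B$ in which $y$ and $y'$ lie outside $B$ and have degree $2$. Then $y'$ has degree $3$ in $\cG_{B-x_2+y}$.
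\end{lemma}

\begin{proof}
The sets $\{x_1,y,x_2\}$ and $\{x_2,y',x_3\}$ are circuits. Hence any three of $x_1,y,y',x_3$ span $x_2$, and so have the same closure as $\{x_1,x_2,x_3\}$. Thus these four elements form a circuit, which is the fundamental circuit of $y'$ for the basis $B-x_2+y$.
\end{proof}

\subsection{Pastures}

A \emph{pasture} $P$ consists of an abelian group $P^\times$ with an absorbing element $0$ adjoined, an element $-1\in P^\times$, and a set $N_P$ of unordered formal sums $x+y+z$, called \emph{null} sums. One requires that $N_P$ is stable under multiplication by elements of $P$, and that $x+y+0$ is null exactly when $y=-x$. It follows that $(-1)^2=1$. A \emph{morphism} is a multiplicative map that preserves $0$, $1$ and null sums. The initial pasture is $\Funpm=\{0,\pm1\}$, and the tensor product is the coproduct of pastures.

Pastures can be given by generators and relations \cite[section 2.1]{BL}. A morphism from such a pasture to $Q$ is a choice of a unit of $Q$ for each generator that makes the listed sums null. The pastures in Theorem \ref{thmA} are
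\begin{gather*}
 \U=\Funpm\gen{x,y}\sslash\{x+y-1\},\qquad \D=\Funpm\gen{z}\sslash\{z+z-1\},\\
 \H=\Funpm\gen{z}\sslash\{z^3+1,\ z-z^2-1\},\\
 \F_3=\Funpm\sslash\{1+1+1\},\qquad \F_2=\Funpm\sslash\{1+1\}.
\end{gather*}
We write $(u:v:w)$ for a triple of units of $P$ up to a common factor, and $\cT(P)$ for the set of those with $u+v+w\in N_P$.

\subsection{Representations and foundations}

Let $G$ be a multiplicative abelian group with a distinguished element $-1$ of square $1$; we allow $-1=1$. An \emph{alternating function} on a set of bases assigns an element of $G$ to each ordering of each of these bases, in such a way that a transposition multiplies the value by $-1$. The quotient of two alternating functions is an ordinary function of unordered bases.

A \emph{$P$-representation} of $M$ is an alternating function $\Delta$ on $\cB$ with values in $P^\times$, extended by $0$ to all other $r$-tuples, for which the \emph{Pl\"ucker sums}
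\[
 \Delta(\bJ ab)\Delta(\bJ cd)-\Delta(\bJ ac)\Delta(\bJ bd)+\Delta(\bJ ad)\Delta(\bJ bc)
\]
are null for all $\bJ\in E^{r-2}$ and $a,b,c,d\in E$.

Let $P_M^+$ be the pasture generated by symbols $T(\bB)$, one for each ordered basis, subject to the relations which say that $T$ is a representation. Thus every $Q$-representation of $M$ equals $\chi\circ T$ for a morphism $\chi:P_M^+\to Q$. The \emph{foundation} $F_M$ is the subpasture of $P_M^+$ whose units are the monomials
\begin{equation}\label{eq: foundation}
 \pm\prod_{B\in\cB}T(\bB)^{m_B}\quad\text{with}\quad \sum_{B}m_B=0\quad\text{and}\quad\sum_{B\ni e}m_B=0\ \text{ for all }e\in E.
\end{equation}
A sum of elements of $F_M$ is null if it is null in $P_M^+$.

\section{Cross ratios}\label{sec: cross ratios}

In this section, we express the Pl\"ucker relations through cross ratios, determine the functions whose cross ratios are trivial, and compute one cross ratio of the Fano and non-Fano matroids.

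\subsection{Squares and Pl\"ucker triples}

\begin{df}
A \emph{square} of $M$ is a tuple $s=(J;a,b;c,d)$, with $a,b,c,d$ distinct and outside $J$, whose four \emph{corners} $Jac$, $Jad$, $Jbc$, $Jbd$ are bases. It is \emph{non-degenerate} if $Jab$ and $Jcd$ are bases as well, and \emph{degenerate} otherwise. If $\Delta$ is an alternating or an ordinary function defined on the corners, its \emph{cross ratio} at $s$ is
\[
 \partial\Delta(s)\ =\ \frac{\Delta(\bJ ac)\,\Delta(\bJ bd)}{\Delta(\bJ ad)\,\Delta(\bJ bc)}.
\]
\end{df}

This does not depend on the ordering of $J$. Swapping $a$ with $b$, or $c$ with $d$, inverts the cross ratio, and swapping the pair $(a,b)$ with the pair $(c,d)$ preserves it.

The non-degenerate squares are the ordered $U^2_4$-minors of $M$. For such a square and an alternating function $\Delta$ on $\cB$, the \emph{Pl\"ucker triple} is
\begin{equation}\label{eq: triple}
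\begin{aligned}
 t_\Delta(s)\ &=\ \big(\Delta(\bJ ab)\Delta(\bJ cd):-\Delta(\bJ ac)\Delta(\bJ bd):\Delta(\bJ ad)\Delta(\bJ bc)\big)\\
 &=\ \big(\partial\Delta(J;a,c;b,d):\partial\Delta(s):-1\big).
\end{aligned}
\end{equation}
Swapping $a$ with $b$, or $c$ with $d$, exchanges its last two coordinates. Swapping $b$ with $c$ exchanges the first two. Hence \emph{reordering $a,b,c,d$ permutes the coordinates of $t_\Delta(s)$ in a way that does not depend on $\Delta$, and all six permutations occur.}

\begin{lemma}\label{lemma: representation}
An alternating function $\Delta$ on $\cB$ with values in $P^\times$ is a $P$-representation if and only if $\partial\Delta(s)=1$ for all degenerate squares and $t_\Delta(s)\in\cT(P)$ for all non-degenerate squares.
\end{lemma}

\begin{proof}
Pl\"ucker sums in which the tuple $\bJ abcd$ has a repeated entry are null because $\Delta$ is alternating. By \eqref{eq: exchange}, each remaining sum has zero, two or three nonzero terms. With two, it belongs after reordering to a degenerate square $s$, and it is null if and only if $\partial\Delta(s)=1$. With three, it belongs to a non-degenerate square.
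\end{proof}

\subsection{Minors and duals}\label{subsec: minors and duals}

The squares of a minor $M_B[S]$ are the squares of $M$ whose corners are bases of that minor. By prefixing a fixed ordering of $B-S$, we identify alternating functions for $M_B[S]$ with alternating functions on the corresponding bases of $M$. This preserves cross ratios and degeneracy.

A square $s=(J;a,b;c,d)$ of $M$ corresponds to the square $s^\ast=(I;a,b;c,d)$ of $M^\ast$, where $I=E-Jabcd$. Again degeneracy is preserved. Fix a total order on $E$. The rule $\Delta^\ast(\bC)=\sign(\bC\bB)\Delta(\bB)$, for $C=E-B$, is a bijection between alternating functions for $M$ and for $M^\ast$, and
\[
 \partial\Delta^\ast(s^\ast)\ =\ \frac{\sign(\bI ac\bJ bd)}{\sign(\bI ad\bJ bc)}\cdot\frac{\sign(\bI bd\bJ ac)}{\sign(\bI bc\bJ ad)}\cdot\partial\Delta(s)\ =\ \partial\Delta(s).
\]
By \eqref{eq: triple} and Lemma \ref{lemma: representation}, a representation of $M$ therefore induces representations of its minors and of its dual, with the same Pl\"ucker triples at corresponding squares.

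\subsection{Functions with trivial cross ratios}

A \emph{scaling function} is a function on $\cB$ of the form $B\mapsto\gamma\prod_{e\in B}\delta(e)$ with $\gamma\in G$ and $\delta:E\to G$. All its cross ratios are $1$. We need the converse, also for functions that are undefined on some bases. For $A\subset E$, put
\[
 \cB_A\ =\ \{B\in\cB\mid \#(B\cap A)\leq1\}.
\]

\begin{lemma}\label{lemma: rigidity}
Let $A$ be a set of at most two elements that is disjoint from some basis. Let $f:\cB_A\to G$ satisfy $\partial f(s)=1$ for every square $s$ with corners in $\cB_A$. Then $f$ extends to a unique scaling function on $\cB$.
\end{lemma}

\begin{proof}
Let $B$ be a basis disjoint from $A$. All bases $B-x+y$ lie in $\cB_A$. We claim that if $f$ equals $1$ on these bases and on $B$, then $f=1$. Consider $B'\in\cB_A$ with $\#(B'-B)\geq2$. Write $B'=Jxy$ with $x,y\notin B$, and extend $J$ to a basis by $x',y'\in B$. By \eqref{eq: exchange}, we can assume that $(J;x,x';y,y')$ is a square. Its corners are subsets of $B\cup B'$, so they lie in $\cB_A$, and those other than $B'$ have fewer elements outside $B$. The claim follows by induction on $\#(B'-B)$. Applied with $A=\emptyset$ to the quotient of two extensions, it gives uniqueness.

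We prove existence by induction on $n$. We can choose $B$ so that $\cG_B$ is not a cycle of length at least $6$. Indeed, such a cycle has a vertex $y\notin B\cup A$, and we can change the basis by Lemma \ref{lemma: pivot}.

Give the edge between $x\in B$ and $y\notin B$ the weight $f(B-x+y)/f(B)$ when traversed from $x$ to $y$, and the inverse weight in the other direction. Consider a chordless cycle with vertex set $S$. If $\#S=4$, the product of its weights is a cross ratio of $f$, and so equals $1$. If $\#S\geq6$, then $S\neq E$. By induction, $f$ agrees with a scaling function on $M_B[S]$ wherever it is defined, so the product is again $1$.

Splitting cycles along chords, we see that the product around every cycle is $1$. Hence there is a map $\delta:E\to G$ with $f(B-x+y)/f(B)=\delta(y)/\delta(x)$ for all edges. Divide $f$ by the scaling function with factors $\delta$ that agrees with $f$ at $B$, and apply the claim.
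\end{proof}

As a first consequence, we recover a result of Wenzel \cite[Prop.\ 6.4]{Wenzel}.

\begin{cor}\label{cor: generators}
The group $F_M^\times$ is generated by $-1$ and the cross ratios $\partial T(s)$ of the non-degenerate squares.
\end{cor}

\begin{proof}
These elements generate a subgroup $K$ of $F_M^\times$. The function $B\mapsto T(\bB)$ with values in $(P_M^+)^\times/K$ has trivial cross ratios, so it is a scaling function. Therefore every monomial \eqref{eq: foundation} is trivial modulo $K$.
\end{proof}

\subsection{The Fano and non-Fano matroids}\label{subsec: Fano}

The non-Fano matroid $F_7^-$ is the simple matroid of rank $3$ on $\{1,2,3,4,p,a,b\}$ whose dependent triples are
\[
 13a,\quad 24a,\quad 14b,\quad 23b,\quad 34p,\quad 12p.
\]
The Fano matroid $F_7$ has the additional dependent triple $pab$. The next lemma is the classical harmonic property of a complete quadrangle.

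\begin{lemma}\label{lemma: harmonic}
Let $M$ be $F_7$ or $F_7^-$. Let $\Gamma$ be an alternating function on $\cB_{\{a,b\}}$ with cross ratio $1$ at all degenerate squares of $M\del a$ and of $M\del b$. Then $\partial\Gamma(p;a,b;1,3)=-1$.
\end{lemma}

\begin{proof}
Write $[xyz]=\Gamma(x,y,z)$. The six triples above, in order, make the squares $(a;p,2;1,3)$, $(2;a,4;1,3)$, $(b;p,2;1,4)$, $(2;b,3;1,4)$, $(p;b,2;4,3)$ and $(2;p,1;4,3)$ degenerate. This gives
\begin{gather*}
 \frac{[pa1]}{[pa3]}=\frac{[2a1]}{[2a3]}=\frac{[241]}{[243]},\qquad
 \frac{[pb1]}{[pb4]}=\frac{[2b1]}{[2b4]}=\frac{[231]}{[234]},\\
 \frac{[pb4]}{[pb3]}=\frac{[p24]}{[p23]}=\frac{[124]}{[123]}.
\end{gather*}
The first chain equals $-[124]/[234]$. The product of the other two shows that $[pb1]/[pb3]=[124]/[234]$.
\end{proof}

\begin{cor}\label{cor: Fano}
If $M$ has a minor of type $F_7$ or $F_7^\ast$, then $-1=1$ in $F_M$.
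\end{cor}

\begin{proof}
By section \ref{subsec: minors and duals}, $T$ induces a $P_M^+$-representation of $F_7$. Its cross ratio at the degenerate square $(p;a,b;1,3)$ is both $1$ and $-1$.
\end{proof}

\section{The gluing theorem}\label{sec: gluing}

In this section, we ask when prescribed cross ratios that can be realized on all proper minors can be realized on $M$. No minors are excluded here.

\begin{df}
Let $\omega$ be a function from the squares of $M$ to $G$. A \emph{primitive} of $\omega$ on a minor $M'$ is an alternating function $\Gamma$ on the bases of $M'$ with $\partial\Gamma(s)=\omega(s)$ for all squares $s$ of $M'$.
\end{df}

Multiplying a primitive by a scaling function gives a primitive. By Lemma \ref{lemma: rigidity}, any two primitives on the same minor are related in this way. When passing to $M^\ast$, we transport $\omega$ along $s\mapsto s^\ast$; primitives then correspond to primitives.

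\begin{thm}\label{thm: gluing}
Let $M$ be a connected matroid of rank and corank at least $3$. Assume that $\omega$ equals $1$ on degenerate squares and has a primitive on every proper minor of $M$, but none on $M$. Then, up to duality, $M$ is $F_7$ or $F_7^-$, and it can be labelled as in section \ref{subsec: Fano} so that $\omega(p;a,b;1,3)\neq-1$.
\end{thm}

For the rest of this section, we assume the hypotheses of the theorem. They are invariant under duality and imply $n\geq6$.

\subsection{Deletion pairs}

A \emph{deletion pair} of $M$ is a set $A=\{a,b\}$ of two elements such that $M\del A$ is connected and has rank $r$.

\begin{lemma}\label{lemma: pair}
One of $M$ and $M^\ast$ has a deletion pair.
\end{lemma}

\begin{proof}
Some fundamental graph $\cG_B$ has a vertex of degree at least $3$. Otherwise $\cG_B$ would be a path or a cycle on at least six vertices, and Lemma \ref{lemma: pivot} would produce such a vertex. A spanning tree that contains three edges at this vertex has at least three leaves. Two of them, $a$ and $b$, are on the same side of the bipartition, and $\cG_B-\{a,b\}$ is connected. They form a deletion pair of $M$ if they lie outside $B$, and of $M^\ast$ if they lie in $B$.
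\end{proof}

\subsection{The obstruction}

Let $A=\{a,b\}$ be a deletion pair of $M$, and put $N=M\del A$. Choose primitives on $M\del a$ and on $M\del b$. After multiplying one of them by a scaling function, they agree on $N$. Together they define an alternating function $\Gamma$ on $\cB_A$.

We call a square $s$ with corners in $\cB_A$ \emph{bad} if $\partial\Gamma(s)\neq\omega(s)$. Every square lies in a minor on four elements, where $\omega$ has a primitive. Hence a bad square stays bad if we swap its two pairs, or the two entries of a pair.

\begin{lemma}\label{lemma: bad square}
There is a bad square of the form $(J;a,b;c,d)$.
\end{lemma}

\begin{proof}
A square with corners in $\cB_A$ either lies in $M\del a$ or $M\del b$, and then it is not bad, or it has $\{a,b\}$ as one of its pairs. So it suffices to show that some square is bad. We assume that none is, and extend $\Gamma$ to a primitive on $M$.

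Call a minor \emph{anchored} if it equals $M_B[S]$ with $B\cap A=\emptyset$ and $S\neq E$. Let $M'$ be anchored. Applying Lemma \ref{lemma: rigidity} to the quotient of $\Gamma$ by any primitive on $M'$, we find a unique primitive $\Gamma_{M'}$ on $M'$ that agrees with $\Gamma$ wherever both are defined. By uniqueness, these primitives are compatible with restriction from one anchored minor to a smaller one.

The bases outside $\cB_A$ have the form $Jab$. Here $J$ extends to a basis of $N$, and $J\neq\emptyset$ since $r\geq3$. Thus $M/J$ is anchored, and we define $\Gamma$ on $Jab$ to be $\Gamma_{M/J}$.

Suppose that $Jab$ is a basis of an anchored minor $M'=M_B[S]$. Extend $J$ by elements of $B$ to a basis $B'$. Then $B'$ is a basis of $M'$ disjoint from $A$. So $M''=M_{B'}[S-J]$ is an anchored minor of both $M'$ and $M/J$, and $Jab$ is one of its bases. Therefore $\Gamma_{M'}$, $\Gamma_{M''}$ and $\Gamma_{M/J}$ agree on $Jab$. This shows that the extended function $\Gamma$ is a primitive on every anchored minor.

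Finally, the corners of any square cover only $r+2<n$ elements, so the square lies in some $M\del z$. This minor is anchored, because the connected matroid $N$ has no coloop. Hence $\Gamma$ is a primitive on $M$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma: path}
Let $s=(J;a,b;c,d)$ be a bad square. Then $B=Jcd$ is a basis, and $\cG_B-A$ is a path from $c$ to $d$. In particular, $n=2r+1$.
\end{lemma}

\begin{proof}
Extend $Jc$ to a basis $B=Jce$ of $N$, taking $e=d$ if possible. Since $N$ is connected, there is a shortest path $W$ from $c$ to $d$ in $\cG_B-A$. Let $S$ consist of $a$, $b$, $e$ and the vertices of $W$. Then $s$ is a square of $M_B[S]$.

Assume that $S\neq E$, and let $f$ be the quotient of $\Gamma$ by a primitive on $M_B[S]$. By Lemma \ref{lemma: rigidity}, $f$ is a scaling function on $M_B[S-b]$, say with factors $\alpha$, and on $M_B[S-a]$, say with factors $\beta$. For every edge $xy$ of $W$ with $x\in B$, we have
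\[
 \frac{\alpha(y)}{\alpha(x)}\ =\ \frac{f(B-x+y)}{f(B)}\ =\ \frac{\beta(y)}{\beta(x)}.
\]
So $\alpha/\beta$ is constant along $W$, and
\[
 \frac{\partial\Gamma(s)}{\omega(s)}\ =\ \frac{f(Jac)}{f(Jad)}\cdot\frac{f(Jbd)}{f(Jbc)}\ =\ \frac{\alpha(c)}{\alpha(d)}\cdot\frac{\beta(d)}{\beta(c)}\ =\ 1.
\]
As $s$ is bad, we conclude that $S=E$.

If $e\neq d$, then $c$ and $d$ are parallel in $M/J$. They are then adjacent in $\cG_B$, so that $\#S=5<n$. Hence $e=d$, and $W$ passes through all vertices of $\cG_B-A$. A shortest path has no chords, so $\cG_B-A=W$. Both ends of $W$ lie in $B$, which gives $n-2=2r-1$.
\end{proof}

\subsection{Proof of the gluing theorem}

By Lemma \ref{lemma: pair}, we can assume that $M$ has a deletion pair $\{a,b\}$. Let $N$, $\Gamma$, $s$ and $B$ be as above, so that $n=2r+1$. \emph{Then $M^\ast$ has no deletion pair}, since otherwise the same lemmas would give $n=2(n-r)+1$, that is, $n=2r-1$.

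Write the path of Lemma \ref{lemma: path} as $x_1,y_1,x_2,\dotsc,y_{r-1},x_r$, where $B=\{x_1,\dotsc,x_r\}$. Each $\{x_i,y_i,x_{i+1}\}$ is a circuit. We label the two elements at either end by
\[
 1=x_1=c,\qquad 2=y_1,\qquad 3=x_r=d,\qquad 4=y_{r-1}.
\]
The matroid $N/\{1,3\}$ is connected, since its fundamental graph is a path. The sets $\{1,2\}$ and $\{3,4\}$ are cocircuits of $N$, so the transpositions $(12)$ and $(34)$ are automorphisms of $N$. Thus for all $i\in\{1,2\}$ and $j\in\{3,4\}$, the set $\{i,j\}$ is independent and $N/\{i,j\}$ is connected.

On the other hand, $M/\{i,j\}$ is disconnected, because $\{i,j\}$ is not a deletion pair of $M^\ast$. It has $N/\{i,j\}$ as a spanning restriction, so $a$ or $b$ must be a loop in it. In other words, \emph{each of the four lines $\gen{1,3}$, $\gen{2,4}$, $\gen{1,4}$, $\gen{2,3}$ contains $a$ or $b$.}

Since $r\geq3$, we have $1,2\in\gen{B-d}$ and $3,4\in\gen{B-c}$. The hyperplane $\gen{B-d}$ contains neither $3$ nor $4$, and $\gen{B-c}$ contains neither $1$ nor $2$. So any three of $1,2,3,4$ are independent. Neither hyperplane contains $a$ or $b$, because $s$ is a square. It follows that neither $a$ nor $b$ lies on two lines with a common label $i$, as such lines meet in $\gen{i}$. After possibly swapping $a$ and $b$, we get
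\[
 a\in\gen{1,3}\cap\gen{2,4}\qquad\text{and}\qquad b\in\gen{1,4}\cap\gen{2,3}.
\]
Since $a$ is not a loop, $\{1,2,3,4\}$ has rank $3$. It spans $x_1$, $x_2$, $x_{r-1}$ and $x_r$, which forces $x_2=x_{r-1}$. So $r=3$ and $n=7$, and $p=x_2$ lies on $\gen{1,2}$ and $\gen{3,4}$.

Thus $1,2,3,4$ form a quadrangle with diagonal points $p,a,b$. No diagonal point lies on a third side, as it would then lie in the closure of a vertex. Hence $M$ is simple, and the only possible dependent triple besides the six sides is $pab$. So $M$ is $F_7$ or $F_7^-$, and $s=(p;a,b;1,3)$. Lemma \ref{lemma: harmonic} gives $\partial\Gamma(s)=-1$. Since $s$ is bad, $\omega(s)\neq-1$. \qed

\section{The structure theorem}\label{sec: structure}

It remains to treat matroids of rank or corank at most $2$ and direct sums, and then to read off the factors of the foundation.

\subsection{Proof of Theorem \ref{thmB}}

Define a function $\omega$ from the squares of $M$ to $Q^\times$ by
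\[
 \omega(s)\ =\ \begin{cases}1&\text{if $s$ is degenerate,}\\ -v/w&\text{if $s$ is non-degenerate and $\lambda(t_\Delta(s))=(u:v:w)$.}\end{cases}
\]
It suffices to find a primitive $\Gamma$ of $\omega$ on $M$. Indeed, for non-degenerate $s$ the triples $t_\Gamma(s)$ and $\lambda(t_\Delta(s))$ then have the same ratio of their last two coordinates. Since $\lambda$ is equivariant, reordering $s$ shows the same for any two coordinates. So $t_\Gamma(s)=\lambda(t_\Delta(s))$, and $\Gamma$ is a $Q$-representation by Lemma \ref{lemma: representation}.

By section \ref{subsec: minors and duals}, the hypotheses and the definition of $\omega$ are compatible with minors and duality. By induction on $n$, we can assume that $\omega$ has a primitive on every proper minor.

\medskip\noindent\emph{Case 1: the rank or corank is at most $2$.}
By duality, let $r\leq2$. If $r\leq1$, there are no squares. If $r=2$, there are at most four parallel classes of non-loops, since $U^2_5$ is not a minor. Number the classes, and let $\Gamma$ be an alternating function such that $\Gamma(x,y)$ depends only on the classes of $x$ and $y$. Then $\partial\Gamma=1$ on degenerate squares, which settles the case of at most three classes.

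If there are four classes, choose representatives $e_1,\dotsc,e_4$. Let $s_0=(\emptyset;e_1,e_2;e_3,e_4)$ and $\lambda(t_\Delta(s_0))=(u:v:w)$, and take
\[
 \Gamma(e_1,e_2)=u,\quad\Gamma(e_1,e_3)=-v,\quad\Gamma(e_1,e_4)=w,\quad\Gamma(e_i,e_j)=1\ \text{ for }1<i<j.
\]
Then $t_\Gamma(s_0)=\lambda(t_\Delta(s_0))$, and this equation persists when $s_0$ is reordered. It also persists when an element $y$ is replaced by a parallel element $y'$. Indeed, the squares $(\emptyset;x,x';y,y')$ are degenerate, so $\Delta(x,y')/\Delta(x,y)$ does not depend on $x$, and neither $t_\Delta$ nor $t_\Gamma$ changes. All non-degenerate squares arise in this way, so $\Gamma$ is a primitive.

\medskip\noindent\emph{Case 2: $M$ is disconnected.}
Write $M=M_1\oplus M_2$ with nonempty ground sets $E_1$ and $E_2$. Fix a basis $B$, and let $\Gamma_i$ be a primitive on $M_B[E_i]=M_i$. Let $\Gamma$ be the alternating function with $\Gamma(\bC_1\bC_2)=\Gamma_1(\bC_1)\Gamma_2(\bC_2)$ for ordered bases $\bC_i$ of $M_i$.

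In a square $s=(J;a,b;c,d)$, the elements $a,b$ lie in one summand, and so do $c,d$. If these summands differ, then $s$ is degenerate and $\partial\Gamma(s)=1=\omega(s)$.

Otherwise, say $a,b,c,d\in E_1$. Then $J\cap E_2$ is a basis of $M_2$, and $\partial\Gamma(s)$ does not change if we replace it by another one. When it is $B\cap E_2$, we have $\partial\Gamma(s)=\omega(s)$ by the choice of $\Gamma_1$. It remains to see that $\omega(s)$ does not change either. We can assume that $s$ is non-degenerate and that a single exchange replaces $J=Ke$ by $Ke'$, where $e,e'\in E_2$. For distinct $x,y,y'\in\{a,b,c,d\}$, the square $(Kx;e,e';y,y')$ is degenerate. So the ratio $\Delta(\bK exy)/\Delta(\bK e'xy)$ is unchanged when $y$ is replaced by $y'$. Being symmetric in $x$ and $y$, it is the same for all six pairs. Hence $t_\Delta(s)$, and with it $\omega(s)$, is unchanged.

\medskip\noindent\emph{Case 3: $M$ is connected, of rank and corank at least $3$.}
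Suppose that there is no primitive. By Theorem \ref{thm: gluing}, we can assume that $M$ is $F_7$ or $F_7^-$ and that $\omega(s)\neq-1$ for $s=(p;a,b;1,3)$.

If $M=F_7$, then $s$ is degenerate and $\omega(s)=1=-1$ by the hypothesis on $Q$. If $M=F_7^-$, then $\partial\Delta(s)=-1$ by Lemma \ref{lemma: harmonic}. By \eqref{eq: triple}, this says that $t_\Delta(s)$ is fixed by the transposition of its last two coordinates. The same then holds for $\lambda(t_\Delta(s))=(u:v:w)$, so $v=w$ and $\omega(s)=-1$. Both cases are contradictory. \qed

\begin{rem}
The exclusion of $U^2_5$ and $U^3_5$ is used only in Case 1.
\end{rem}

\subsection{Proof of Theorem \ref{thmA}}

Let $X$ be the finite $S_3$-set of Pl\"ucker triples of the universal representation $T$. By \eqref{eq: triple}, we can regard $X$ as a subset of $\cT(F_M)$. So a morphism $F_M\to Q$ induces an equivariant map $X\to\cT(Q)$. By Corollary \ref{cor: Fano}, there is a morphism $F_0\to F_M$. We obtain a map
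\begin{equation}\label{eq: Yoneda}
 \Hom(F_M,Q)\ \longrightarrow\ \Hom(F_0,Q)\times\Map_{S_3}\big(X,\cT(Q)\big)
\end{equation}
that is natural in $Q$. It is injective by Corollary \ref{cor: generators} and \eqref{eq: triple}.

To see that it is surjective, we can assume that $\Hom(F_0,Q)$ is nonempty. It is then a single point, and $Q$ satisfies the hypothesis of Theorem \ref{thmB}. Given an equivariant map $\lambda$, that theorem provides a $Q$-representation $\chi\circ T$ with Pl\"ucker triples $\lambda(t_T(s))$. The restriction of $\chi:P_M^+\to Q$ to $F_M$ induces $\lambda$. Thus \eqref{eq: Yoneda} is bijective.

Let $X_1,\dotsc,X_k$ be the orbits of $X$. Choose in $X_i$ a point whose stabilizer $H_i$ is one of $1$, $\gen{(12)}$, $A_3$ and $S_3$. An equivariant map $X_i\to\cT(Q)$ is the same as a point of $\cT(Q)$ fixed by $H_i$. The points of $\cT(Q)$ are uniquely of the form $(x:y:-1)$ with $x,y\in Q^\times$ and $x+y-1\in N_Q$. Such a point is fixed by $A_3$ if and only if it equals $(y:-1:x)=(-y/x:1/x:-1)$. We find the following conditions.
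\[
 \renewcommand{\arraystretch}{1.25}
 \begin{array}{|c|c|c|}
  \hline
  H_i & (x:y:-1)\text{ is fixed if and only if} & F_i\\
  \hline\hline
  1 & \text{(no condition)} & \U\\
  \gen{(12)} & x=y & \D\\
  A_3 & y=-x^2\ \text{ and }\ x^3=-1 & \H\\
  S_3 & x=y=-1 & \F_3\\
  \hline
 \end{array}
\]
In each row, the condition together with $x+y-1\in N_Q$ is the presentation of the pasture $F_i$ in the last column. So $\Map_{S_3}(X_i,\cT(Q))=\Hom(F_i,Q)$, and \eqref{eq: Yoneda} becomes a natural bijection
\[
 \Hom(F_M,Q)\ \simeq\ \prod_{i=0}^k\Hom(F_i,Q)\ =\ \Hom(F_0\otimes F_1\otimes\dotsb\otimes F_k,\,Q).
\]
The theorem follows from the Yoneda lemma. \qed

\begin{small}
\begin{thebibliography}{99}

\bibitem{BJL}
M.~Baker, T.~Jin and O.~Lorscheid.
A modern perspective on Tutte's homotopy theorem. With an appendix by J.~Kocutar.
arXiv:2601.02582, 2026.

\bibitem{BL}
M.~Baker and O.~Lorscheid.
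Foundations of matroids. Part 1: Matroids without large uniform minors.
arXiv:2008.00014, 2020.

\bibitem{BL-lift}
M.~Baker and O.~Lorscheid.
Lift theorems for representations of matroids over pastures.
\emph{J. Combin. Theory Ser. B}, 170:1--55, 2025.

\bibitem{DW}
A.~W.~M. Dress and W.~Wenzel.
Geometric algebra for combinatorial geometries.
\emph{Adv. Math.}, 77:1--36, 1989.

\bibitem{GRS}
I.~M. Gelfand, G.~L. Rybnikov and D.~A. Stone.
Projective orientations of matroids.
\emph{Adv. Math.}, 113:118--150, 1995.

\bibitem{Gerards}
A.~M.~H. Gerards.
A short proof of Tutte's characterization of totally unimodular matrices.
\emph{Linear Algebra Appl.}, 114/115:207--212, 1989.

\bibitem{KS}
J.~Kahn and P.~Seymour.
On forbidden minors for $GF(3)$.
\emph{Proc. Amer. Math. Soc.}, 102:437--440, 1988.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid theory}. Second edition.
Oxford University Press, 2011.

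\bibitem{PvZ}
R.~A. Pendavingh and S.~H.~M. van Zwam.
Lifts of matroid representations over partial fields.
\emph{J. Combin. Theory Ser. B}, 100:36--67, 2010.

\bibitem{Tutte}
W.~T. Tutte.
A homotopy theorem for matroids, I, II.
\emph{Trans. Amer. Math. Soc.}, 88:144--174, 1958.

\bibitem{Wenzel}
W.~Wenzel.
Projective equivalence of matroids with coefficients.
\emph{J. Combin. Theory Ser. A}, 57:15--45, 1991.

\end{thebibliography}
\end{small}

\end{document}
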